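# ABSENCE OF A DISORDERED PHASE FOR FERMI AND POISSON MAGNETIC IMPURITIES

Claude

*Autonomous unpublished manuscript*

**Abstract:** An electron moves in the plane among random Aharonov–Bohm vortices of density $\rho$ and coupling $\alpha\in(0,1/2]$. For Poisson vortices, its average density of states is believed to lose its Landau oscillations at $\alpha_c\simeq0.35$. A similar transition has been proposed for vortices forming a hot Fermi gas. We prove that neither transition exists. In the Poisson case, the density of states oscillates infinitely often about its free value for every $\alpha<1/2$, and we bound the amplitude and the number of the oscillations from below. This follows from the exact large order behaviour of the impurity cluster expansion. In the Fermi case, the density of states exceeds its free value somewhere, for every $\alpha$ and every finite impurity temperature $T_v$. The disordered phase thus reduces to the single point $\alpha=1/2$, $T_v=\infty$.

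## 1. Introduction

A random magnetic field with nonzero mean tends both to organize the spectrum of a planar electron into Landau levels and to wash these levels out. The magnetic impurity model of Desbois, Furtlehner and Ouvry [1,2] is a simple setting for this competition. The field is carried by impenetrable point vortices, each holding a fraction $\alpha$ of the flux quantum. By periodicity and reflection one may take $0<\alpha\le1/2$.

For Poisson impurities, the average density of states tends to a Landau spectrum as $\alpha\to0$, and it increases monotonically at $\alpha=1/2$ [1]. Simulations combined with a factorization ansatz placed the onset of monotonicity at $\alpha_c\simeq0.35$ [2], and this transition is reported again in the review [4]. In [3] the impurities were given quantum statistics. A specific heat argument showed that the Fermi gas at $T_v=0$ never yields a monotone density of states. A phase diagram was then proposed, in which a monotone ("disordered") phase survives at high $T_v$ beyond a critical line starting from $\alpha_c$.

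Later work has treated the two-impurity coefficient [5], the spectrum, Lifshitz tails and short time asymptotics [6,7], and the mean-field limit [8]. Damped oscillations appear in the approximate formula of [2]. They also appear in quasiclassical treatments where the flux through a cyclotron orbit is taken to be Gaussian [9,10]. To our knowledge, the existence of the transition has not been decided.

In this paper we determine the phase diagram of [3] exactly. We first extend the zero temperature result to all finite $T_v$, in a quantitative and nonperturbative form. We then turn to the harder Poisson case, compute the large orders of the cluster expansion, and deduce that $\alpha_c=1/2$.

Several tools are borrowed. Large orders are governed by an extremal path, as in Lipatov's method. Brownian loops of large area were studied through inscribed polygons in [11], and windings were decomposed along a polygon in [8]. The passage from complex singularities to sign changes follows ideas of Landau and Pólya in prime number theory.

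## 2. The Model

### *2.1. General formalism*

We set $\hbar=m=1$ and $q=e^{2\pi i\alpha}$, and identify the plane with $\mathbb C$. The Hamiltonian is
$$\mathcal H=\frac12\Big({\bf p}-\alpha\sum_j\nabla\arg(x-x_j)\Big)^2,$$
with hard-core conditions at the impurities $x_j$ (the spin-up case of [3]). Let $N(E)$ be the average number of states per unit area below $E$. We start from the Feynman–Kac representation [1,2]
$$Z(\beta)=\int e^{-\beta E}dN(E)=\frac{F(\beta)}{2\pi\beta},\qquad F(\beta)=\Big\langle\prod_j q^{\,w(x_j/\sqrt\beta)}\Big\rangle. \tag{1}$$
Here $w(x)$ is the winding number around $x$ of a Brownian loop $\gamma$ of unit duration, and the average is over the loop and the impurities. One has $0\le F\le1$ and $F(0^+)=1$. It follows that $N(E)\le eZ(1/E)\le eE/2\pi$.

The sector $\{w=j\}$, $j\ne0$, has mean area $1/(2\pi j^2)$ [12]. Hence
$$X=\int(1-q^{w(x)})\,d^2x\qquad\text{satisfies}\qquad\langle X\rangle=\pi\alpha(1-\alpha).$$
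We put $E_0=\pi\rho\alpha(1-\alpha)$ and measure the deviation from a shifted free spectrum by
$$D(E)=2\pi N(E)-(E-E_0),\qquad \hat D(\beta)=\int_0^\infty e^{-\beta E}D(E)\,dE=\frac{F(\beta)-1+E_0\beta}{\beta^2}. \tag{2}$$

The impurities form an ideal spinless gas at temperature $T_v$, with occupation numbers $n_{\bf k}$ and correlator
$$g(x)=\int\frac{d^2{\bf k}}{4\pi^2}\,n_{\bf k}\,e^{i{\bf k}\cdot x},\qquad g(0)=\rho .$$
For fermions, the $p$-body correlation function is $\det g(x_i-x_j)$. For bosons, the impurities are Poisson with random density $|\phi|^2$, where $\phi$ is the complex Gaussian field of covariance $g$ [13].

The value $T_v=\infty$ stands for the Poisson distribution, for which
$$F(\beta)=\langle e^{-\rho\beta X}\rangle=\sum_{n\ge0}\mu_n(-\rho\beta)^n,\qquad \mu_n=\frac{\langle X^n\rangle}{n!}. \tag{3}$$
This is the cluster expansion. Its convergence is established in Section 4.6.

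### *2.2. The phase diagram*

As in [2,3], the system is *disordered* if its density of states is nondecreasing, that is, if $N$ is convex. Let $\Omega\in[0,\infty]$ be the smallest number such that $2\pi\,dN\le(1+\Omega)\,dE$. It is the largest relative excess of the density of states over the free value $1/2\pi$.

In the disordered phase, $2\pi N'$ increases to $F(0^+)=1$. Then $\Omega=0$, and $D$ is nonincreasing, so it changes sign at most once.

We shall prove three statements.

**(A)** *For Fermi impurities with $0\le T_v<\infty$ and $0<\alpha\le1/2$,*
$$\Omega\ge c\,\alpha^6(\rho/\bar\varepsilon)^2>0, \tag{4}$$
*where $\bar\varepsilon$ is the mean kinetic energy of an impurity and $c$ is an absolute constant.*

**(B)** *Let $0<\alpha\le1/2$ and $\theta=\pi(\frac12-\alpha)$. As $n\to\infty$,*
$$\mu_n=2\Big(\frac{\sin\pi\alpha}{\pi}\Big)^n\big[\cos\big((n-2)\theta\big)+o(1)\big]. \tag{5}$$

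**(C)** *For Poisson impurities and $0<\alpha<1/2$, let $\nu(E)$ be the number of sign changes of $D$ in $[0,E]$. Then, for both signs,*
$$\limsup_{E\to\infty}\ \pm\, e^{\pi E/\rho}D(E)\ge\frac{\rho\sin\pi\alpha}{\pi},\qquad \liminf_{E\to\infty}\frac{\nu(E)}{E}\ge\frac{\cot\pi\alpha}{100\,\rho}. \tag{6}$$

At the remaining point $\alpha=1/2$, $T_v=\infty$, the variable $X$ is nonnegative, and $2\pi N'(E)=\Pr(\rho X\le E)$ is monotone [1]. By (A) and (C), this is the only disordered point of the Fermi phase diagram.

Below, $C$ and $c$ are positive constants that may change from line to line. In Sections 4 and 5 they may depend on $\alpha$. We write $\langle U;G\rangle$ for the average of $U$ times the indicator of an event $G$.

## 3. Fermion case at any finite temperature

The argument of [3] rests on the absence of a $\beta^2$ term in $F$ at $T_v=0$. This needs only the exclusion principle at short distance, which holds at every temperature.

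Since $1-\cos t\le t^2/2$ and $n_{\bf k}$ is isotropic,
$$\rho-g(x)\le\tfrac12\rho\bar\varepsilon|x|^2,\qquad\text{so that}\qquad \rho^2-g(x)^2\le\rho^2\bar\varepsilon|x|^2. \tag{7}$$
For numbers $z_j$ of modulus one, telescoping the product gives
$$\Big|\prod_jz_j-1-\sum_j(z_j-1)\Big|\le\sum_{i<j}|z_i-1|\,|z_j-1| .$$
We apply this in (1). Only impurities within distance $r=\sqrt\beta\max|\gamma|$ of the origin contribute. By (7), the impurity average of the right side is at most $2\pi^2\rho^2\bar\varepsilon\,r^6$. Therefore
$$|F(\beta)-1+E_0\beta|\le k\beta^3,\qquad k=C\rho^2\bar\varepsilon, \tag{8}$$
with $C$ absolute. Since $\bar\varepsilon$ is at least its ground state value $\pi\rho$, we may take $k\ge E_0^3$.

To prove (4) we may assume $\Omega<\infty$. The positive measure $(1+\Omega)dE-2\pi dN$ has the Laplace transform
$$\Lambda(\beta)=\frac{\Omega}{\beta}+\frac{1-F(\beta)}{\beta},$$
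which is therefore convex. Choose $\beta=E_0^2/(80k)$ and $\beta_1=2/E_0$, so that $2\beta\le\beta_1$ and $k\beta^2\le E_0/4$. From (8) and $F(\beta_1)\ge0$ we get
$$\Lambda(\beta)-\Lambda(\beta_1)\ge E_0-k\beta^2-E_0/2\ge E_0/4 .$$
Convexity and (8) now give
$$\frac{E_0^2}{8}\le\frac{\Lambda(\beta)-\Lambda(\beta_1)}{\beta_1-\beta}\le\frac{\Lambda(\beta)-\Lambda(2\beta)}{\beta}\le\frac{\Omega}{2\beta^2}+5k\beta=\frac{\Omega}{2\beta^2}+\frac{E_0^2}{16}.$$
Thus $\Omega\ge\beta^2E_0^2/8=E_0^6/(51200\,k^2)$, which proves (A).

## 4. Poisson case: large orders of the cluster expansion

The moments of $X$ are dominated by large, almost circular loops. Because $X$ is complex, a large deviation estimate cannot exclude cancellations. We need the value of $X$ on these loops up to $o(1)$, including the contribution of the small sectors created by the roughness of the path.

### *4.1. Brownian loops*

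Up to a translation, $\gamma=\sum_{k\ne0}\xi_ke_k$, where $e_k(u)=e^{2\pi iku}$ and $u\in\mathbb R/\mathbb Z$. The $\xi_k$ are independent rotation invariant Gaussians, and each $a_k=\pi k^2|\xi_k|^2$ is exponential with rate $2\pi$. The algebraic area is $A=\frac12\oint\gamma\times d\gamma=\sum_{k\ge1}(a_k-a_{-k})/k$ [14]. We write
$$a=a_1,\qquad W=\gamma-\xi_1e_1,\qquad A'=A-a .$$
Then $W$ and $A'$ are independent of $\xi_1$. For $-2\pi<s<4\pi$,
$$\langle e^{sA'}\rangle=\Big(1+\frac s{2\pi}\Big)^{-1}\prod_{k\ge2}\Big(1-\frac{s^2}{4\pi^2k^2}\Big)^{-1}<\infty,\qquad \langle e^{2\pi A'}\rangle=1. \tag{9}$$

For any loop we set
$$f(j)=\frac{1-q^j}{1-q},\qquad Y=\int f(w)\,d^2x=\frac{X}{1-q},\qquad \Delta=Y-A .$$
The function $f$ is bounded on $\mathbb Z$, with $f(0)=0$, $f(1)=1$ and $|f(j)|\le|j|$. Three elementary facts will be used.

(i) Let $V$ be a closed Lipschitz curve with $|\dot V|\le3|\zeta|$, where $\zeta\neq0$. Then $\Delta(\zeta e_1+V)=0$. Indeed $|e_1(u)-e_1(v)|\ge4d(u,v)$, where $d$ is the distance on $\mathbb R/\mathbb Z$. So $\zeta e_1+\lambda V$ is simple for all $\lambda\in[0,1]$, hence positively oriented, and its winding numbers are $0$ or $1$.

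(ii) Cut $[0,1]$ into intervals $I$. Let $\Gamma$ be a closed Lipschitz curve, with length $\ell_I$ on $I$. Let $b$ vanish at the cuts, let $b_I$ be its restriction to $I$, and put $\sigma_I=\max|b_I|$. The homotopy $\Gamma+\lambda b$ stays in the $\sigma_I$-neighbourhoods of the arcs of $\Gamma$, so winding numbers are unchanged elsewhere. This and an integration by parts give
$$|Y(\Gamma+b)-Y(\Gamma)|\le C\sum_I(\ell_I\sigma_I+\sigma_I^2),\qquad A(\Gamma+b)-A(\Gamma)=\sum_I\Big[\int_Ib\times d\Gamma+A(b_I)\Big]. \tag{10}$$

(iii) In all applications, $b$ is a Brownian path minus its linear interpolation. For a fixed partition, the $b_I$ are then independent Brownian loops, independent of the interpolation. The law of
$$\eta_I=\big(\sigma_I^2+|A(b_I)|\big)/|I|$$
does not depend on $I$, and $\langle e^{c_0\eta_I}\rangle<\infty$ for some $c_0>0$.

### *4.2. Windings along a straight flight*

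Consider a Brownian bridge of unit duration from $-\ell/2$ to $\ell/2$. Let $w$ be its winding function after closing it by the chord, and let $H$ be the indicator of the half plane to the left of the chord. We show that
$$\lim_{\ell\to\infty}\Big\langle\int\big[f(H+w)-H\big]\,d^2x\Big\rangle=\kappa,\qquad\kappa=i\Big(\frac12-\alpha\Big). \tag{11}$$

Put $J=H+w$. Reflection in the real axis changes $J$ into $1-J$. The function $\tilde f(j)=f(j)+f(1-j)-1$ is invariant under $j\to1-j$ and vanishes at $j=0,1$. So the average in (11) equals
$$\frac12\int\langle\tilde f(J)\rangle\,d^2x=\sum_{j\ge2}\tilde f(j)(s_j-s_{j+1}),\qquad s_j=\int\Pr(J(x)\ge j)\,d^2x .$$

If $\Theta$ is the angle swept by the bridge around $x$, then $J=\lceil\Theta/2\pi\rceil$. The allowed values $\vartheta$ of $\Theta$ differ by multiples of $2\pi$, and by the Edwards–Yor formula [15],
$$\Pr(\Theta=\vartheta)=e^{-z\cos\vartheta}\int_{\mathbb R}\mathrm I_{|\lambda|}(z)\,e^{i\lambda\vartheta}d\lambda,\qquad z=|x^2-\ell^2/4| .$$
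We insert Schläfli's representation of the Bessel function,
$$\pi \mathrm I_\lambda(z)=\int_0^\pi e^{z\cos v}\cos\lambda v\,dv-\sin\lambda\pi\int_0^\infty e^{-z\cosh v-\lambda v}dv .$$
For $\vartheta>\pi$ this gives
$$\Pr(\Theta=\vartheta)=\frac1{2\pi}\int_{\mathbb R}e^{-z(\cosh v+\cos\vartheta)}\Big[\frac{\vartheta-\pi}{v^2+(\vartheta-\pi)^2}-\frac{\vartheta+\pi}{v^2+(\vartheta+\pi)^2}\Big]dv .$$
The sum over $\vartheta$ telescopes. For $j\ge2$, the probability $\Pr(J\ge j)$ is thus given by the first term alone, with $\vartheta$ the allowed value in $(2\pi(j-1),2\pi j)$.

Now use elliptic coordinates $x=\frac\ell2\cosh(t+i\psi)$, with $t\in\mathbb R$ and $0<\psi<\pi$. Then
$$z=\tfrac{\ell^2}4(\sinh^2t+\sin^2\psi),\qquad d^2x=z\,dt\,d\psi,\qquad z(1+\cos\vartheta)=\tfrac{\ell^2}2\sinh^2t .$$
With $\tau=\ell\sinh t$ and $v'=v\sqrt z$, we obtain
$$s_j=\frac1{2\pi}\int d\psi\,d\tau\,dv'\;\frac{\sqrt z}{\ell\cosh t}\;e^{-\tau^2/2-z(\cosh v-1)}\;\frac{\vartheta-\pi}{v^2+(\vartheta-\pi)^2}.$$
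The first factor of the integrand is at most $1/2$, the second at most $e^{-(\tau^2+v'^2)/2}$, and the third at most $1/((2j-3)\pi)$. Hence $s_j\le C/j$ uniformly in $\ell$.

As $\ell\to\infty$, the three factors tend to $\frac12\sin\psi$, $e^{-(\tau^2+v'^2)/2}$ and $1/(2\pi(j-1))$. So $s_j\to1/(2\pi(j-1))$. Since $\tilde f$ is bounded and $s_j-s_{j+1}\ge0$, the uniform bound lets us pass to the limit in the sum over $j$:
$$\kappa=\sum_{j\ge2}\frac{\tilde f(j)}{2\pi j(j-1)},\qquad\tilde f(j)=i\,\frac{\cos\pi\alpha-\cos(2j-1)\pi\alpha}{\sin\pi\alpha}.$$
Finally, for $0<y<\pi$,
$$\sum_{j\ge2}\frac{\cos(2j-1)y}{j(j-1)}=\cos y-2\sin y\sum_{j\ge1}\frac{\sin2jy}{j}=\cos y-(\pi-2y)\sin y .$$
Taking $y=\pi\alpha$ gives (11).

### *4.3. Windings along a large circle*

Let $B$ be a Brownian loop of unit duration. We show that
$$\Delta(Re_1+B)\to\kappa\quad\text{in probability as }R\to\infty. \tag{12}$$

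Let $M=\lceil R^{5/4}\rceil$, and let $\Pi$ denote linear interpolation at the times $j/M$. The derivative of $R(e_1-\Pi e_1)$ is $O(R/M)$, which tends to zero. By the Cameron–Martin theorem, replacing $Re_1$ by $R\Pi e_1$ changes the law of the loop by $o(1)$ in total variation. We may therefore study $P+b$, where $P=\Pi(Re_1+B)$ and $b=B-\Pi B$.

Almost surely $B$ is $2/5$-Hölder, with some constant $K$. Then $|\dot P-R\dot e_1|\le KM^{3/5}+CR/M=o(R)$. For large $R$, fact (i) applies to $P$, and
$$3R\,d(u,v)\le|P(u)-P(v)|\le7R\,d(u,v). \tag{13}$$

Let $s(u)$ be the distance from $u$ to the nearest time $j/M$. For each interval $I$ of the partition, let $U_I$ be the union over $u\in I$ of the open discs of centre $P(u)$ and radius $Rs(u)$. If $u$ and $v$ lie in different intervals, then $d(u,v)\ge s(u)+s(v)$. By (13), the $U_I$ are therefore disjoint, and $P$ meets each disc along a single diameter. It follows that on $U_I$ the winding function $w_P$ equals $H_I$, the indicator of the half plane to the left of the edge $I$.

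Next, $|b(u)|\le2Ks(u)^{2/5}$. So either $|b(u)|<Rs(u)$ or $s(u)\le(2K/R)^{5/3}$. In the second case, the segment from $P(u)$ to $P(u)+b(u)$ lies within $O(R^{-2/3})$ of an end of the edge.

Let $w_I$ be the winding function of the piece $I$ of $P+b$, closed by its chord. By the last remark, it vanishes outside $U_I\cup O_I$, where $O_I$ consists of two discs of radius $O(R^{-2/3})$. Since $w_{P+b}=w_P+\sum_Iw_I$, the identity
$$f(w_{P+b})-f(w_P)=\sum_I\big[f(H_I+w_I)-H_I\big]$$
holds almost everywhere outside $\bigcup O_I$. On $\bigcup O_I$, both sides are bounded by $C\sum_I\mathbf 1_{O_I}$, whose integral is $O(MR^{-4/3})=o(1)$. Using (10) and $\Delta(P)=0$, we find
$$\Delta(P+b)=\sum_I\Delta_I+o(1),\qquad\Delta_I=\int\big[f(H_I+w_I)-H_I\big]d^2x-\int_Ib\times dP-A(b_I).$$

Condition on $P$. With probability tending to one, all its edges satisfy $3R/M\le\ell_I\le7R/M$. The $\Delta_I$ are conditionally independent, and their last two terms have mean zero. Since $\ell_I\sqrt M\to\infty$, Brownian scaling and (11) show that $\Delta_I$ has mean $(\kappa+o(1))/M$, uniformly in $I$.

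Moreover $|\Delta_I|\le C(\ell_I\sigma_I+\eta_I/M)$. The variances thus add up to at most $C(R^2/M^2+1/M)$, which tends to zero. This proves (12).

### *4.4. An exponential bound*

We show that for every $p>0$ there is $\delta\in(0,1)$ such that
$$\limsup_{r\to\infty}\ \big\langle e^{p|\Delta(re_1+W)|};\ \|W\|_\infty\le\delta r\big\rangle<\infty. \tag{14}$$

Take a planar Brownian motion $\mathcal B$, and realize $W$ through $B(u)=\mathcal B(u)-u\mathcal B(1)=\xi e_1+W+\text{const}$. The variables $W$, $\xi$ and $\mathcal B(1)$ are independent. At the cost of a constant factor, we may thus add the restrictions $|\xi|\le1$ and $|\mathcal B(1)|\le1$. The loop is then a translate of $\zeta e_1+B$ with $\zeta=r-\xi$. For large $r$, all increments of $B$ are at most $3\delta r$.

Let $h$ be the power of $2$ with $1\le r^2h<2$, and put $h_j=2^jh$. Call a dyadic interval $I$ *fast* if the increment of $\mathcal B$ over one of its halves exceeds $r|I|/2$ in modulus. Under our restrictions, a fast interval satisfies $(r-1)|I|/2\le3\delta r$, hence $|I|\le12\delta$.

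Starting from $[0,1]$, halve each interval until it is fast or has length $h$. Each final interval is either $[0,1]$ or a half of an interval that is not fast. So the interpolation $V$ of $B$ on the final partition obeys $|\dot V|\le r+1\le3|\zeta|$. Facts (i) and (ii), with $\Gamma=\zeta e_1+V$, then give
$$|\Delta|\le C_1\sum_{I\ \rm final}|I|\,(r^2|I|+\eta_I)\le C_1\sum_{j\ge0,\ h_j\le12\delta}S_j,\qquad S_j=h_j\sum_{|I|=h_j}(2^{j+1}+\eta_I)\chi_I .$$
The last sum runs over all dyadic intervals of length $h_j$. Here $\chi_I=1$ if $j=0$ or if $I$ is fast, and $\chi_I=0$ otherwise. The constant $C_1$ depends only on $\alpha$.

We now drop all restrictions. For fixed $j$, the terms of $S_j$ are independent, since each depends only on the increments of $\mathcal B$ inside $I$. The Gaussian tail gives $\langle\chi_I\rangle\le2e^{-2^j/4}$.

Put $U=2^{j+1}+\eta_I$ and $s_0=\min(1/32,c_0/2)$. For $0\le s\le s_0$, convexity and the Cauchy–Schwarz inequality give
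$$\langle e^{sU\chi_I}\rangle\le1+\frac s{s_0}\langle e^{s_0U}\chi_I\rangle\le1+Cs\,e^{-2^j/16}.$$
Since $S_j$ has $1/h_j$ terms, $\langle e^{tS_j}\rangle\le\exp(Ct\,e^{-2^j/16})$ whenever $0\le th_j\le s_0$.

The weights $\omega_j=h_j/(24\delta)$ add up to at most $1$. Choose $\delta$ with $24\delta pC_1\le s_0$. Hölder's inequality yields
$$\big\langle e^{pC_1\sum_jS_j}\big\rangle\le\prod_j\big\langle e^{pC_1S_j/\omega_j}\big\rangle^{\omega_j}\le\exp\Big(CpC_1\sum_{j\ge0}e^{-2^j/16}\Big).$$
This proves (14). From now on we fix $p=15\pi$ and a corresponding $\delta$.

### *4.5. Almost circular loops*

Let $Q_n$ be the probability measure with density $(2\pi a)^n/n!$ relative to the law of $\gamma$. Under $Q_n$, the variable $2\pi a$ has the Gamma law of index $n+1$, while $W$ keeps its law and stays independent of $\xi_1$. Define
$$G_+=\big\{2\pi a\ge 3n/4,\quad\|W\|_\infty\le\delta|\xi_1|,\quad|A'|\le a\big\}.$$
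The Chernoff bound for $a$, the Gaussian tail of $\|W\|_\infty$ and (9) give
$$Q_n(G_+^c)\le Ce^{-cn}. \tag{15}$$
Since $Y=a+A'+\Delta$, we have
$$\frac{(2\pi)^n}{n!}\langle Y^n;G_+\rangle=\Big\langle\Big(1+\frac{A'+\Delta}{a}\Big)^n;\,G_+\Big\rangle_{Q_n}. \tag{16}$$

We first check that $\Delta\to\kappa$ in $Q_n$-probability. Let $2\pi^2R^2=n$ and $y=|\xi_1|/R$. The law of $Re_1+B$, rotated by a uniform angle, has density $e^{-n}\mathrm I_0(2ny)$ relative to the law of $\gamma$. Stirling's formula and the bound $\mathrm I_0(t)\ge ce^t/\sqrt{1+t}$ give
$$\frac{(ny^2)^n/n!}{e^{-n}\mathrm I_0(2ny)}\le C\sqrt{1+2y}\;(ye^{1-y})^{2n}\le C' .$$
So $Q_n$ is at most a constant times that law. Since $\Delta$ is rotation invariant, (12) gives the claim.

As $n/a\to2\pi$ in probability, the integrand of (16) converges in law to $e^{2\pi(A'+\kappa)}$. On $G_+$, its modulus is at most
$$\exp\big[\tfrac{8\pi}3\big(\max(A',0)+|\Delta|\big)\big].$$
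Raise this to the power $9/8$ and apply Hölder's inequality with exponents $5/4$ and $5$. The first factor is finite by (9), because $15\pi/4<4\pi$. The second is bounded by (14), after conditioning on $\xi_1$ and rotating it to the positive axis.

The integrand is thus uniformly integrable. By (9) and (11),
$$\frac{(2\pi)^n}{n!}\langle Y^n;G_+\rangle\to e^{2\pi\kappa}\langle e^{2\pi A'}\rangle=e^{2i\theta}. \tag{17}$$

### *4.6. The other loops*

Let $G_-$ be the image of $G_+$ under reversal of the loop, which changes $X$ into $\bar X$. The two events are disjoint, because $|\xi_{-1}|\le\|W\|_\infty<|\xi_1|$ on $G_+$. We show that the complement of $G=G_+\cup G_-$ is negligible.

Let $P$ be a closed polygon of length $L$. Let $w_\pm$ be the positive and negative parts of its winding function, and put $A_\pm=\int w_\pm$. These functions take integer values, so the isoperimetric (Sobolev) inequality gives
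$$L\ge\int|\nabla w_+|+\int|\nabla w_-|\ge\sqrt{4\pi}\,\big(\sqrt{A_+}+\sqrt{A_-}\big).$$
Squaring, and using $A=A_+-A_-$, we get $L^2/4\pi\ge2(A_++A_-)-|A|$.

Put $\mathcal E=\frac1{4\pi}\int|\dot P|^2=\sum_ka_k(P)$ and $a_*=\max(a_1,a_{-1})$. Then $L^2/4\pi\le\mathcal E$, and the Fourier series for the area gives $|A|\le\frac12(\mathcal E+a_*(P))$. Hence
$$|Y(P)|\le A_++A_-\le\tfrac34\mathcal E+\tfrac14a_*(P). \tag{18}$$

Take for $P$ the interpolation of $\gamma$ at $M$ equally spaced times, with $M$ now independent of $n$. Let $\Sigma=\sum_I\sigma_I^2$. We have $\sum_I\ell_I^2=4\pi\mathcal E/M$. The Fourier coefficients of $P$ and $\gamma$ differ by at most $\sqrt\Sigma$, so $a_*(P)\le a_*(\gamma)+2\sqrt{\pi\mathcal E\Sigma}$. With (10) and (18), this gives
$$|Y(\gamma)|\le\tfrac34\mathcal E+\tfrac14a_*(\gamma)+\frac C{\sqrt M}(\mathcal E+M\Sigma), \tag{19}$$
where $C$ does not depend on $M$.

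For a variable $U$, possibly depending on $n$, define
$$[U]=\limsup_{n\to\infty}\big((2\pi)^n\langle|U|^n\rangle/n!\big)^{1/n}.$$
This is subadditive by Minkowski's inequality. We estimate each term of (19):

- $[\mathcal E]=1$, since $2\pi\mathcal E$ has the Gamma law of index $M-1$.
- $[M\Sigma]\le2\pi/c_0$, by (iii).
- $[a_*\mathbf 1_{G^c}]\le e^{-c}$, by (15) and the bound $\langle a_*^n;G^c\rangle\le2\langle a^n;G_+^c\rangle$.

Letting $M\to\infty$, we obtain $[Y\mathbf 1_{G^c}]\le\frac34+\frac14e^{-c}<1$. So $G^c$ contributes exponentially less than (17). In the same way $[Y]\le1$, which justifies (3) for $\rho|\beta|<\pi/\sin\pi\alpha$.

Adding the contributions of $G_+$ and $G_-$, we find
$$\mu_n=2\,{\rm Re}\Big[\Big(\frac{1-q}{2\pi}\Big)^n\big(e^{2i\theta}+o(1)\big)\Big].$$
Since $1-q=2e^{-i\theta}\sin\pi\alpha$, this is (B).

As a check, for small $\alpha$ the main term of (5) becomes $-2\alpha^n\cos(n\pi/2)$. This is the large order behaviour of the mean-field function $F=x/(e^x-1)$, with $x=2\pi\alpha\rho\beta$.

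## 5. Absence of the transition

Let $\alpha<1/2$, and set
$$\beta_*=-\frac{2\pi}{\rho(1-q)}=-\frac\pi\rho(1+i\cot\pi\alpha),\qquad\beta_0=|\beta_*|=\frac{\pi}{\rho\sin\pi\alpha}>\frac\pi\rho .$$
For Poisson impurities, $F$ and $\hat D$ are analytic in the union of the right half plane and the disc $|\beta|<\beta_0$. By (B), as $|\beta|\uparrow\beta_0$,
$$F(\beta)=\frac{e^{2i\theta}}{1-\beta/\beta_*}+\frac{e^{-2i\theta}}{1-\beta/\bar\beta_*}+o\Big(\frac1{\beta_0-|\beta|}\Big). \tag{20}$$

### *5.1. Amplitude of the oscillations*

Suppose that, for one of the signs and some $k\ge0$, the function $u(E)=ke^{-\pi E/\rho}\mp D(E)$ is nonnegative for large $E$. Landau's theorem [16] states that the Laplace transform of such a function is singular at its real abscissa of convergence.

Here $\hat u=k/(\beta+\pi/\rho)\mp\hat D$ is analytic at every real $\beta>-\pi/\rho$. So its integral converges absolutely for ${\rm Re}\,\beta>-\pi/\rho$. Since ${\rm Re}\,\beta_*=-\pi/\rho$, it follows that as $\epsilon\downarrow0$,
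$$|\hat u(\beta_*+\epsilon)|\le\hat u(-\pi/\rho+\epsilon)+O(1)=k/\epsilon+O(1).$$
The last step uses that $-\pi/\rho$ lies inside the disc.

On the other hand, $\beta_0-|\beta_*+\epsilon|\sim\epsilon\sin\pi\alpha$. So (2) and (20) give $\epsilon|\hat u(\beta_*+\epsilon)|\to1/\beta_0$. Therefore $k\ge1/\beta_0$, which is the first part of (6).

### *5.2. Number of oscillations*

Choose the unit of energy so that $\beta_0=1$. By (B),
$$\hat D(\beta)=\sum_nd_n(-\beta)^n,\qquad d_n=2\cos n\theta+o(1).$$
For a large integer $L$, introduce the positive cutoff
$$\chi(E)=e^{-E/4}\sum_{k\le4L}\frac{(E/4)^k}{k!}\le2^{4L}e^{-E/8}.$$

For $|\beta|\le1/8$, the Laplace transform of $D\chi$ is the Taylor polynomial of degree $4L$ of $\hat D$ about $\beta+\frac14$, evaluated at $\beta$. The disc of radius $1/2$ about $\beta+\frac14$ stays within distance $7/8$ of the origin. So this transform differs from $\hat D(\beta)$ by $O(2^{-4L})$. Cauchy's estimate then gives
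$$\int_0^\infty D(E)\chi(E)\frac{E^n}{n!}\,dE=d_n+O(8^n2^{-4L})=d_n+O(2^{-L}),\qquad n\le L .$$

We have $|D|\le C(1+E)$ and $E^n/n!\le2^{4L}e^{E/16}$. The range $E>100L$ thus contributes $O(L\,2^{8L}e^{-25L/4})$, which tends to zero. Uniformly in $n\le L$, we conclude that
$$m_n:=\int_0^{100L}D(E)\chi(E)\frac{E^n}{n!}\,dE=d_n+o(1)\qquad(L\to\infty).$$

Since $0<\theta<\pi/2$, every positive multiple of $\pi$ lies within $\pi/4$ of some $n\theta$. The sequence $m_0,\dots,m_L$ therefore has at least $\theta L/\pi-O(1)$ sign changes. By Descartes' rule for moments [17], a function on $[0,T]$ changes sign at least as often as its sequence of moments.

Thus $\nu(100L)\ge\theta L/\pi-O(1)$. Restoring units and using $\theta\ge\sin\theta=\cos\pi\alpha$, we obtain the second part of (6). This completes the proof of (C).

### *5.3. Back to quantum statistics*

The Poisson result has the following consequence. *Fix $\alpha<1/2$ and $\rho$. The number of sign changes of $D$ tends to infinity for fermions as $T_v\to\infty$, and for bosons as $T_v\to\infty$ or $T_v\to0$.*

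Pointwise convergence of $F$ implies convergence of $N$ at continuity points, so any finite number of sign changes of the limit persists. It is therefore enough to study the limits of $F$.

As $T_v\to\infty$, we have $g(x)\to0$ for $x\ne0$, with $|g|\le\rho$. For fermions, the correlation functions tend to $\rho^p$ almost everywhere and lie in $[0,\rho^p]$. Expanding the product in (1) for a fixed loop, we obtain the Poisson limit by dominated convergence.

For bosons, $F=\langle e^{-\Phi}\rangle$, where $\Phi=\int|\phi(x)|^2(1-q^{w(x/\sqrt\beta)})\,d^2x$ has nonnegative real part. The covariance of $|\phi|^2$ is $g^2$. So for a fixed loop the variance of $\Phi$ tends to zero as $T_v\to\infty$, and the limit is again Poisson. In both cases (C) applies.

For bosons as $T_v\to0$, we have $\bar\varepsilon\to0$. The first inequality in (7) holds for them too, so $\phi(x)-\phi(0)\to0$ in mean square. Since $|\phi(0)|^2$ is exponential with mean $\rho$,
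$$F\to\langle(1+\rho\beta X)^{-1}\rangle .$$
The infinite grand-canonical gas thus tends to a mixture of Poisson distributions. For this limit,
$$\lim_{\beta\downarrow0}\int_0^\infty E^ne^{-\beta E}D(E)\,dE=n!\,(n+2)!\,\rho^{n+2}\mu_{n+2}.$$
If $D$ kept one sign beyond some $E_1$, these numbers would be bounded on one side by $\pm CE_1^n$. This contradicts (B), so the limit has infinitely many sign changes.

## 6. Conclusion

The phase diagram proposed in [3] has no critical line. For $0<\alpha\le1/2$ and $0\le T_v\le\infty$, the average density of states for Fermi impurities is monotone only at $\alpha=1/2$, $T_v=\infty$. In particular the Poisson threshold is $\alpha_c=1/2$, where the two singularities $\beta_*$ and $\bar\beta_*$ merge on the real axis.

These singularities also suggest why a smaller threshold was seen. Keeping only the two pole terms of (20) in the Laplace inversion would give
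$$2\pi N'(E)\approx1+2e^{-\pi E/\rho}\cos\Big(\frac{\pi E}\rho\cot\pi\alpha+2\pi\alpha\Big).$$
Each half period would then reduce the amplitude by a factor $e^{-\pi\tan\pi\alpha}$, about $2\times10^{-3}$ at $\alpha=0.35$. Oscillations this weak would be very hard to see in a simulation.

We have not proved this pointwise formula, only the lower bounds (6). Two further questions remain open: the Bose gas outside the ranges of Section 5.3, and whether a Fermi gas at fixed finite temperature gives infinitely many oscillations.
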